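\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introques}[introthm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\axis}{axis}

\begin{document}

\title{Word length in $\Aut(\FF_n)$ and $\Out(\FF_n)$ is hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding whether an automorphism of the free group $\FF_3$ is a product of at most $k$ Nielsen generators is NP-complete, already for inner automorphisms. The same problem is NP-complete in $\Aut(\FF_n)$ for each fixed $n\ge 3$ and in $\Out(\FF_n)$ for each fixed $n\ge4$. We construct automorphisms for which an efficient path has to twist the two ends of an otherwise idle petal and later undo this twisting. The choice of which end to twist encodes satisfiability.
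\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $s_1,\dots,s_n$ of the free group $\FF_n$. By a theorem of Nielsen \cite{Nie}, the group $\Aut(\FF_n)$ is generated by the signed permutations of the basis and the \emph{transvections}
\[
s_i\mapsto s_is_j^{\pm1}\qquad\text{and}\qquad s_i\mapsto s_j^{\pm1}s_i \qquad (i\neq j),
\]
each of which fixes the remaining basis elements. A generating set of $\Aut(\FF_n)$ or $\Out(\FF_n)$ consisting of such elements will be called a \emph{Nielsen generating set}, and $\|\phi\|$ will denote the word length of $\phi$. Thus $\|\phi\|$ counts the elementary transformations needed to pass from one basis to another. Our goal is to determine how hard this number is to compute.

The corresponding decision problem is the \emph{bounded geodesic length problem} \cite{MRUV}: given a word in the generators representing $\phi$ and an integer $k$, decide whether $\|\phi\|\le k$. Schleimer \cite{Sch} solved the word problems of $\Aut(\FF_n)$ and $\Out(\FF_n)$ in polynomial time, which places this problem in NP. As far as we know, its complexity has been open for every $n\geq 3$. It is NP-complete for $\ZZ_2\wr\ZZ^2$ \cite{Par} and for non-abelian free metabelian groups \cite{MRUV}, which are not finitely presented, and for braids when the number of strands is part of the input \cite{PR}. For automorphisms of free groups we show that a fixed, small rank is enough.

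\begin{introthm}\label{Intro:main}
Let $\Gamma$ be $\Aut(\FF_n)$ with $n\ge3$, or $\Out(\FF_n)$ with $n\ge4$, and fix any Nielsen generating set. Then the bounded geodesic length problem for $\Gamma$ is NP-complete. Moreover, it is NP-hard to compute $\|\phi\|$ to within an additive error of $\|\phi\|^{1/5}$.

Both problems remain NP-hard if the words $\phi(s_1),\dots,\phi(s_n)$ are written out in the input and, when $\Gamma=\Aut(\FF_3)$, if $\phi$ is inner.
\end{introthm}

The source of the difficulty can be seen in an example. Write $a,b,z$ for $s_1,s_2,s_3$, and set
\[
F=\langle a,b\rangle,\qquad G=\langle a,b,z\rangle,\qquad H=\langle s_4,\dots,s_n\rangle .
\]
For $f,g,h\in F$, consider the automorphism that fixes $H$ pointwise and is given on $G$ by
\[
\Psi(f,g,h)\colon\quad a\mapsto faf^{-1},\qquad b\mapsto fbf^{-1},\qquad z\mapsto f\,(g^{-1}zh)\,f^{-1}.
\]
A direct computation shows that $\Psi\colon F\times F\times F\to\Aut(\FF_n)$ is a homomorphism. Let $\phi_w=\Psi(w,1,1)$, which conjugates $G$ by $w$. Since $\phi_a$ acts trivially on homology, it is not conjugate to a transvection. However,
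\begin{equation}\label{Eq:cheap}
\Psi(a,a,1)\ \text{ and }\ \Psi(a,1,a)\ \text{ are conjugate to transvections.}
\end{equation}
Indeed, the first fixes $a$ and $zbz^{-1}$ and sends $z$ to $za^{-1}$, while the second fixes $a$ and $z^{-1}bz$ and sends $z$ to $az$. (Conjugacies of this kind were exploited by Gersten \cite{Ger}.) So we can conjugate by $a^N$ in $N+O(1)$ steps, provided that we leave a copy of $a^N$ at one of the two ends of $z$. These ends behave like two stacks, and to arrive at $\phi_w$ we must empty both of them again.

This leads to a question about \emph{strings}, by which we mean finite sequences of letters, without inverses. An \emph{occurrence} of $\bg$ in $u$ is a set of positions of $u$, not necessarily consecutive, that spells $\bg$. The string $u$ is a \emph{shuffle} of the pair $\bg,\bh$ if its positions can be partitioned into an occurrence of $\bg$ and an occurrence of $\bh$. More generally, the pair \emph{covers} $u$ if both $\bg$ and $\bh$ occur in $u$ and each position of $u$ lies in some occurrence of one of them. Covers by a single string were studied in \cite{CPR}.

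Given non-empty strings $u,v$ of total length $m$, we define in Section~\ref{Sec:Geodesics} an explicit word $w=w(u,v)\in F$ of length polynomial in $m$.

\begin{introthm}\label{Intro:length}
Let $\Gamma$ and its generating set be as in Theorem~\ref{Intro:main}. There is a constant $\kappa$, and for every $K>0$ a constant $m_0$, such that the following hold.
\begin{enumerate}[(i)]
\item If $u$ and $v$ are shuffles of the same pair, then $\|\phi_w\|\le m^9+\kappa m^2$.
\item If $m\ge m_0$ and $\|\phi_w\|\le m^9+Km^2$, then some pair covers both $u$ and $v$.
\end{enumerate}
\end{introthm}

Part (ii) is the main step, since it concerns all paths in the Cayley graph and not only those near the image of $\Psi$. We prove it by following the twisting along a path. Alibegovi\'c \cite{Ali} used the slow growth of powers inside a word to bound word length from below, and Clay and Pettet \cite{CP} introduced relative twisting numbers in Outer space. Qing and Rafi \cite[Theorem B]{QR} proved that a unit of twisting about a loop costs at least one fold, and costs on the order of $\log L$ folds while the loop has length at least $L$. Theorem~\ref{Thm:twist} is a version of these two estimates for the signed twisting between two ends of $\FF_n$. It also shows that a move runs at no more than half speed unless it multiplies by the loop in question. Along a nearly shortest path to $\phi_w$, this determines the multiplier of almost every move.

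A cover is weaker than a shuffle, so Theorem~\ref{Intro:length} has to be combined with a reduction that tolerates the difference.

\begin{introthm}\label{Intro:strings}
From a Boolean formula one can construct, in polynomial time, strings $u$ and $v$ with the following properties. If the formula is satisfiable, then $u$ and $v$ are shuffles of the same pair. If it is not, then no pair covers both.
\end{introthm}

The closest earlier result is that of Buss and Soltys \cite{BS}, who showed that recognizing the shuffle of a string with itself is NP-hard. As in their proof, we pass information along a sequence of blocks, each of which consumes what the previous one leaves over.

Our construction needs the spare generator $z$, and it depends on which twists can be performed at unit cost. This leaves the following.

\begin{introques}
Can the word length for a Nielsen generating set be computed in polynomial time in $\Aut(\FF_2)$ or in $\Out(\FF_3)$? Does Theorem~\ref{Intro:main} hold for the Whitehead generators?
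\end{introques}

\section{Background}

\subsection{Trees and axes}
Trees are simplicial, with edges of length one. The closest point projection to a line $A$ is denoted by $\pi_A$. It is also defined on the ends of the tree other than those of $A$. A connected set disjoint from $A$ projects, together with its ends, to a single point.

Suppose a free group acts freely on a tree $T$. An element $\alpha\ne1$ has a translation length $\ell_T(\alpha)$ and an oriented axis $A=\axis_T(\alpha)$ with ends $\alpha^{\pm\infty}$. Let $B$ be the axis of an element $\beta$ that does not commute with $\alpha$. We use the following elementary facts (see \cite{CM} for background).
\begin{enumerate}
\item[(T1)] $d(o,\alpha o)=\ell_T(\alpha)+2d(o,A)$ for every point $o$.
\item[(T2)] $\pi_A(B)$ is the segment between the projections of the two ends of $B$. Its length is at most $\ell_T(\alpha)+\ell_T(\beta)$, since otherwise a non-trivial commutator would fix a point.
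\item[(T3)] If $\eta$ is an end of neither line, then $\pi_A(\eta)\in\pi_A(B)$ or $\pi_B(\eta)\in\pi_B(A)$.
\end{enumerate}
The last statement is the form that Behrstock's inequality \cite{Beh} takes in a tree.

For a basis $X$ of $\FF_n$, let $T_X$ be the Cayley tree. We identify its space of ends with $\partial\FF_n$. Conjugate bases have equivariantly isomorphic trees. For a finitely generated subgroup $Q\neq 1$, let $T_X|Q$ be the minimal $Q$--invariant subtree. It has no leaves and its set of ends is $\partial Q$. The graph $(T_X|Q)/Q$ immerses in the rose $T_X/\FF_n$. Conversely, if a finite connected graph without vertices of valence one immerses in this rose and its fundamental group has image $Q$, then it is $(T_X|Q)/Q$ \cite{Sta}.

\subsection{Moves}\label{Sec:Moves}
We regard bases as unchanged by signed permutations. A \emph{move} with \emph{multiplier} $y\in X$ and \emph{direction} $d\in X^{\pm1}\smallsetminus\{y^{\pm1}\}$ replaces $d$ by $y^{\varepsilon}d$, where $\varepsilon=\pm1$. A word of length $L$ in a Nielsen generating set that represents $\phi$ gives a sequence of at most $L$ moves from the standard basis to a conjugate of its image under $\phi$.

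Let $T$ and $T'$ be the Cayley trees before and after a move. They have the same vertices and the same \emph{$y$--lines}, that is, lines spanned by the cosets $f\langle y\rangle$. One obtains $T'$ from $T$ by sliding the initial vertex of each oriented edge $(f,fd)$ along its $y$--line, from $f$ to $fy^{-\varepsilon}$. In particular, collapsing all $y$--lines gives the same tree $\overline T$ for $T$ and for $T'$, and an edge of $\overline T$ determines the same partition of $\partial\FF_n$ in both.

\subsection{Planar satisfiability}
A formula in conjunctive normal form is \emph{planar monotone} if it is given with a drawing of the following kind. The variables are disjoint segments of a horizontal line. Each clause has at most three literals, which are all positive or all negative. Positive clauses are drawn as horizontal segments above the line and negative ones below it. Each clause is joined to its variables by vertical \emph{legs}, and the drawing has no crossings.

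\begin{theorem}[de Berg--Khosravi \cite{dBK}]\label{Thm:planar}
Satisfiability of planar monotone formulas is NP-complete.
\end{theorem}

\section{Twisting between ends}

\begin{definition}
Let $A=\axis_T(\alpha)$, and let $\xi,\eta$ be points of $T$, or ends other than $\alpha^{\pm\infty}$. The \emph{twisting} from $\xi$ to $\eta$ about $\alpha$ is
\[
\tw^T_\alpha(\xi,\eta)=
\begin{cases}
k&\text{if }\pi_A(\eta)=\alpha^k\pi_A(\xi),\\
k+\frac12&\text{if $\pi_A(\eta)$ lies strictly between $\alpha^k\pi_A(\xi)$ and $\alpha^{k+1}\pi_A(\xi)$.}
\end{cases}
\]
\end{definition}

This is a monotone function of $\pi_A(\eta)$, and it satisfies
\[
\tw_{\alpha^{-1}}=-\tw_\alpha,\qquad \tw_\alpha(\xi,\alpha\eta)=\tw_\alpha(\xi,\eta)+1,\qquad \tw_{f\alpha f^{-1}}(f\xi,f\eta)=\tw_\alpha(\xi,\eta).
\]
It is preserved by equivariant homeomorphisms. If $\alpha\in Q$ and $\xi,\eta\in\partial Q$, it can be computed in $T|Q$. If $T\to\overline T$ collapses an invariant forest and $\alpha$ stays hyperbolic, we define the twisting in $\overline T$ using the images of the two projections. The collapse is monotone on the axis, so
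\begin{equation}\label{Eq:collapse}
\big|\tw^{T}_\alpha(\xi,\eta)-\tw^{\overline T}_\alpha(\xi,\eta)\big|\le\tfrac12,
\end{equation}
and the two numbers agree when the first is an integer.

\begin{theorem}\label{Thm:twist}
Let $\xi,\eta$ be ends not fixed by $\alpha\neq1$. In \textup{(i)} and \textup{(ii)}, let $T'$ be obtained from $T$ by a move with multiplier $y$ and direction $d$.
\begin{enumerate}[(i)]
\item Suppose $\alpha$ is conjugate to $y^{\pm1}$, and let $S$ be the set of ends that leave $\axis_T(\alpha)$ through an edge labeled $d$. Then, with a sign independent of $\xi$ and $\eta$,
\[
\tw_\alpha^{T'}(\xi,\eta)-\tw_\alpha^{T}(\xi,\eta)=\pm\big(\mathbf 1_S(\eta)-\mathbf 1_S(\xi)\big).
\]
\item Suppose $\alpha$ is not conjugate to a power of $y$. Then the move changes $\tw_\alpha(\xi,\eta)$ by at most $\frac12$. Any sequence of consecutive moves with multiplier $y$ changes it by at most $1$.
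\item Suppose $\alpha$ is not a power of a primitive element. If a sequence of $k$ moves takes $\tw_\alpha(\xi,\eta)$ from an integer $j$ to $j+1$, then $\ell(\alpha)<2^k$ in the last tree.
\end{enumerate}
\end{theorem}

In case (i), we call $S$ and its complement in $\partial\FF_n\smallsetminus\{\alpha^{\pm\infty}\}$ the two \emph{sides} of the move at $\alpha$. Both are $\alpha$--invariant. Note that no move changes the twisting about a primitive element by more than $1$.

\begin{proof}
Identify a $y$--line with $\ZZ$. By Section~\ref{Sec:Moves}, there is a sign $\delta$ such that the projection of an end to this line changes by $\delta$ if the end leaves through an edge labeled $d$, and is unchanged otherwise. This proves (i).

For (ii), note that $\alpha$ is hyperbolic in the common collapse $\overline T$. The claim about sequences follows from \eqref{Eq:collapse}. For a single move, we first show that the strict order of two projections to the axis cannot be reversed. This is clear if they have different images in $\overline T$. Otherwise they lie on one $y$--line, which the axis crosses from $e$ to $f$, where we may assume $e<f$. The two ends project to this $y$--line at $p<q$ in $\ZZ\cup\{\pm\infty\}$, and their projections to the axis are the points of $[e,f]$ nearest to $p$ and $q$. Each of $e,f,p,q$ changes by $0$ or $\delta$. So $e\le f$ and $p\le q$ still hold after the move, and the order is not reversed.

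Applying this to $\alpha^k\xi$ and $\eta$, we see that no integer $k$ lies strictly between the old and the new twisting. They cannot be distinct integers either, because both would then equal the twisting in $\overline T$. This proves (ii).

For (iii), let $\lambda$ be the distance between the projections of $\alpha^j\xi$ and $\eta$ to the axis. It is the length of the overlap of the axis with the line joining these two ends. Consider one move, with multiplier $y$. The images of the two lines in $\overline T$ share some number $\lambda_0\le\lambda$ of edges, and at most $\lambda_0+1$ vertices. In each of the corresponding $y$--lines the overlap is an intersection of two intervals whose endpoints change by $0$ or $\delta$, so its length grows by at most $1$. Thus the move replaces $\lambda$ by at most $2\lambda+1$. Initially $\lambda=0$, and after $k$ moves $\lambda=\ell(\alpha)$.
\end{proof}

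\subsection{Chains of axes}
One move may change the twisting about many axes at once. The next two lemmas produce axes that an end can only pass one at a time, in every tree.

Let $F$ act freely on $T$, let $\beta\in F$ be non-trivial, let $\ell=\ell_T(\beta)$ and let $o\in\axis_T(\beta)$. Consider a product
\[
\beta^{c_1}f_1\,\beta^{c_2}f_2\cdots f_{r-1}\,\beta^{c_r},
\]
where $f_j$ is a non-zero power of an element $g_j$ that does not commute with $\beta$. Let $w_j$ be the part of the product preceding $\beta^{c_j}$, and put
\[
C_j=w_j\axis_T(\beta),\qquad I_j=[w_jo,\,w_j\beta^{c_j}o]\subset C_j,\qquad A_j=w_j\beta^{c_j}\axis_T(g_j).
\]
Orient $C_j$ along $I_j$. Let $P_j^-$ be the half-tree of points that project to $C_j$ at or before the midpoint of $I_j$, and let $P_j^+$ be the complementary half-tree. We include in each half-tree its ends.

\begin{lemma}\label{Lem:chain}
Suppose $d(o,g_jo)\le D\ell$ and $|c_j|>4D+6$ for all $j$.
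\begin{enumerate}[(i)]
\item The lines $A_j$ and $C_{j+1}$ project to $C_j$ within $(2D+3)\ell$ of the last point of $I_j$. The lines $A_j$ and $C_j$ project to $C_{j+1}$ within $(2D+3)\ell$ of the first point of $I_{j+1}$.
\item $P_j^-$ is disjoint from $A_j\cup C_{j+1}$, and $P_{j+1}^+$ is disjoint from $A_j\cup C_j$. Moreover $P_j^-\subset P_{j+1}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that the last point of $I_j$ is $o$. Then $C_j=\axis_T(\beta)$, $A_j=\axis_T(g_j)$ and $C_{j+1}=f_jC_j$. By (T1), both $o$ and $f_jo\in C_{j+1}$ lie within $D\ell/2$ of $A_j$. By (T2), the projections of $A_j$ and $C_{j+1}$ to $C_j$ have lengths at most $(D+1)\ell$ and $2\ell$. Adding these four bounds gives the first statement of (i), and the second is symmetric.

Half of $I_j$ is longer than $(2D+3)\ell$, so the disjointness in (ii) follows. Hence $P_j^-$ projects to a single point of $C_{j+1}$. This point lies in the projection of $C_j$, so it precedes the midpoint of $I_{j+1}$.
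\end{proof}

For the rest of the paper, let
\[
\gamma=a^{12}b^{12}.
\]
This element is not a proper power, and its homology class is divisible by $12$. So it is not a power of a primitive element of $\FF_n$, and it commutes with no primitive element.

\begin{lemma}\label{Lem:fill}
Whenever $F$ acts freely on $T$, there is a vertex $o\in\axis_T(\gamma)$ that $a$ and $b$ each move by at most $25\,\ell_T(\gamma)$.
\end{lemma}

\begin{proof}
If the axes of $a$ and $b$ are at distance $\delta>0$, then the axis of $\gamma$ contains the bridge between them and $\ell_T(\gamma)=12\ell_T(a)+12\ell_T(b)+2\delta$. Any vertex of the bridge will do.

Otherwise the two axes share a vertex $o'$. We claim that $\ell_T(\gamma)\ge\max(\ell_T(a),\ell_T(b))$. Since $\gamma$ is conjugate to $b^{12}a^{12}$, we may assume $\ell_T(a)\ge\ell_T(b)$. Apply Lemma~\ref{Lem:chain} at $o'$ with $\beta=a$, $c_j=12$, $f_j=b^{12}$ and $D=1$. If $x$ is the midpoint of $I_2$, then $\gamma^{-1}x\in C_1$ and $\gamma x\in C_3$ project to $C_2$ on opposite sides of $x$, at distance at least $\ell_T(a)$ from it. So $x$ lies on the axis of $\gamma$, and the claim follows.

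Now $d(o',\gamma o')\le24\,\ell_T(\gamma)$, so the point $o$ of $\axis_T(\gamma)$ nearest to $o'$ is within $12\,\ell_T(\gamma)$ of it. This point is as required.
\end{proof}

\subsection{Twisting in the factor $G$}
Assume $n\geq4$. Let $U\subset\partial\FF_n$ be the set of ends whose reduced word in the standard basis begins with a letter of $H$. We first show that a move cannot twist all of $U$ while leaving $G$ alone.

\begin{lemma}\label{Lem:forced}
Let $\alpha\in G$, and consider a move whose multiplier is conjugate to $\alpha^{\pm1}$. If one side of the move at $\alpha$ contains $U$, then this side meets $\partial G$.
\end{lemma}

\begin{proof}
Suppose not. Let $T$ be the tree before the move, and let $Q=\langle\alpha\rangle*H$. Every end of $Q$ other than $\alpha^{\pm\infty}$ lies in $\langle\alpha\rangle U$, and hence in the given side. Therefore, in one of the trees $T|G$ and $T|Q$ every edge leaving $\axis_T(\alpha)$ is labeled by the direction $d$ of the move, and in the other tree no such edge is.

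The axis projects to a one-edge loop in each of $(T|G)/G$ and $(T|Q)/Q$. Glue the two graphs along these loops. By the previous paragraph the result immerses in the rose $T/\FF_n$, and its fundamental group has image $\langle G,Q\rangle=\FF_n$. So it is the rose. The petal $d$ then belongs to one of the two graphs, and in the corresponding tree both labels $d$ and $d^{-1}$ leave the axis. This is a contradiction.
\end{proof}

For $g,h\in F$, let $T(g,h)$ be the Cayley tree of $G$ for the basis $a,\,b,\,g^{-1}zh$. When $\gamma$ is short, such a tree accounts for all the twisting in $G$. The proof uses the description of a free factor of corank one by an attached arc (compare \cite{HM}).

\begin{lemma}\label{Lem:short}
For every $B$ there is $B'$ with the following property. If $T$ is a Cayley tree of $\FF_n$ and $\ell_T(\gamma)\le B$, then there are $g,h\in F$ such that
\[
\big|\tw^T_\alpha(\xi,\eta)-\tw_\alpha^{T(g,h)}(\xi,\eta)\big|\le B'
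\]
for all primitive $\alpha\in G$ and all $\xi,\eta\in\partial G$ not fixed by $\alpha$.
\end{lemma}

\begin{proof}
Take $o$ from Lemma~\ref{Lem:fill}. The $F$--translates of $[o,ao]\cup[o,bo]$ cover $T|F$. Hence there are only finitely many possibilities, depending on $B$, for the graph $\Theta=(T|F)/F$ with its based loops $a$ and $b$. Choose vertices $x\in T|F$ and $x'\in z(T|F)$ at minimal distance. Choose $g,h\in F$ so that $go$ and $zho$ are within $25B$ of $x$ and $x'$ respectively, and put $z'=g^{-1}zh$.

We claim that, up to homeomorphism, there are only finitely many possibilities for the graph $(T|G)/G$ marked by $a,b,z'$. If $x=x'$, this holds because each of $a,b,z'$ moves $o$ by at most $50B$. If $x\ne x'$, attach to $\Theta$ an arc representing $[x,x']$. Both ends of the arc leave $\Theta$ with labels that $\Theta$ does not use at these vertices. So the new graph immerses in the rose, unless the two ends leave the same vertex with the same label. In that case we fold their common initial segment, which turns the arc into a loop on a stem and gives an immersion. Either way we obtain $(T|G)/G$. In it, $z'$ is represented by a path that runs once along the attached piece, between two paths of length at most $25B$ in $\Theta$. The claim follows.

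From each of these finitely many marked graphs we can reach the rose with petals $a,b,z'$ by collapsing a maximal tree and performing finitely many moves. By \eqref{Eq:collapse} and Theorem~\ref{Thm:twist}, applied in $G$, each step changes the twisting by at most $1$.
\end{proof}

\section{Geodesics in $\Aut(\FF_n)$ and $\Out(\FF_n)$}\label{Sec:Geodesics}

In this section we prove Theorem~\ref{Intro:length}. Let $u=u_1\cdots u_p$ and $v=v_1\cdots v_{m-p}$ be non-empty strings, and name their letters by integers in $\{1,\dots,m\}$. Let $\alpha_k=ab^k$. These elements are primitive, and the elements $\alpha_k^{\pm1}$ have pairwise distinct homology classes. Put
\[
(e_1,\dots,e_m)=\big(\alpha_{u_1},\dots,\alpha_{u_p},\ \alpha_{v_{m-p}}^{-1},\dots,\alpha_{v_1}^{-1}\big)
\]
and
\[
N=m^8,\qquad R=m^2,\qquad D=25(m+1),\qquad c=4D+8.
\]
With $E_i=\gamma^c\,e_i^N\,\gamma^{-c}$, define
\begin{equation}\label{Eq:w}
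w=w(u,v)=(E_1a)\cdots(E_pa)\ \gamma^R\ (aE_{p+1})\cdots(aE_m).
\end{equation}
This word has length $O(m^{10})$. The powers $\gamma^{\pm c}$ will force a path to deal with the powers $e_i^N$ one at a time. The power $\gamma^R$ will make $\gamma$ short at a moment when $u$ has been dealt with and $v$ has not.

\begin{proof}[Proof of Theorem~\ref{Intro:length}(i)]
Write both $u$ and $v$ as shuffles of $\bg,\bh$. In \eqref{Eq:w}, replace $e_i^N$ by $\Psi(e_i,e_i,1)^N$ if the corresponding position of $u$ or $v$ is assigned to $\bg$, and by $\Psi(e_i,1,e_i)^N$ if it is assigned to $\bh$. Replace each remaining factor $f$ by $\phi_f$. In the second and third coordinates the contributions of $u$ and $v$ cancel, so the product is $\phi_w$.

The remaining factors have total length $O(m^2)$ in $a$ and $b$, so they cost $O(m^2)$ generators. If $\chi$ is the transvection $a\mapsto ab$, then $\Psi(\alpha_k,\alpha_k,1)=\chi^k\,\Psi(a,a,1)\,\chi^{-k}$, and likewise for $\Psi(\alpha_k,1,\alpha_k)$. A Nielsen generating set contains a transvection, and all transvections are conjugate. By \eqref{Eq:cheap}, each of the $m$ powers therefore costs at most $N+O(m)$. The total is at most $m^9+O(m^2)$.
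\end{proof}

For part (ii) we may assume $n\ge4$, since a word representing $\phi_w$ in $\Aut(\FF_3)$ also represents $\phi_w$ in $\Aut(\FF_4)$ once the generators are extended to fix $s_4$. So let $T_0,\dots,T_L$ be the trees along a sequence of $L\le mN+Km^2$ moves, where $T_0$ is the standard tree and $T_L$ is the tree of the basis
\[
a,\ b,\ z,\ w^{-1}s_4w,\ \dots,\ w^{-1}s_nw .
\]
From now on, implied constants depend only on $K$ and $n$, and $m$ is large in terms of them. Put $\sigma=(K+2)m^2$, so that $L\le m(N-2)+\sigma$.

\subsection{Progress along the path}
Let $\xi=\gamma^{-\infty}$, let $q_i$ be the part of \eqref{Eq:w} preceding $e_i^N$, and let $\tilde e_i=q_ie_iq_i^{-1}$. For $\eta\in U$, define
\[
\theta_i(t,\eta)=\tw^{T_t}_{\tilde e_i}(q_i\xi,\eta)
\qquad\text{and}\qquad
\Phi(t,\eta)=\sum_{i=1}^m\big(\langle\theta_i(t,\eta)\rangle-1\big),
\]
where $\langle\theta\rangle$ is the point of $[1,N-1]$ nearest to $\theta$. We say that a move \emph{drives} $\eta$ if it increases $\Phi(\cdot,\eta)$ by $1$.

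By Lemma~\ref{Lem:fill}, we can apply Lemma~\ref{Lem:chain} to the product \eqref{Eq:w}, with $\beta=\gamma$, in every tree $T_t$. We use its notation. In $T_0$ and $T_L$ the minimal subtree of $F$ is the Cayley tree $Y$ for the basis $a,b$, and there we take $o=1$. An end in $U$ projects to $Y$ at $1$ in $T_0$ and at $w$ in $T_L$. So it lies in every $P_j^-$ at time $0$ and in every $P_j^+$ at time $L$.

\begin{lemma}\label{Lem:progress}
Let $\eta\in U$.
\begin{enumerate}[(i)]
\item We have $t-\sigma\le\Phi(t,\eta)\le t$ for all $t$, and all but at most $2\sigma$ moves drive $\eta$.
\item Suppose the move from $T_t$ to $T_{t+1}$ drives $\eta$ and
\begin{equation}\label{Eq:range}
(i-1)(N-2)+\sigma\le t<i(N-2).
\end{equation}
Then its multiplier is conjugate to $e_i^{\pm1}$, and it increases $\theta_i(\cdot,\eta)$ by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $e_i^N$ stands between the $j$-th and the $(j+1)$-st power of $\gamma$, so that $A_j$ is the axis of $\tilde e_i$. These two powers have exponents $c$ and $-c$. Hence $q_i\xi\in P_j^-$ and $\tilde e_i^{\,N}q_i\xi\in P_{j+1}^+$. Both half-trees are disjoint from $A_j$, so in every tree
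\begin{equation}\label{Eq:before-after}
\theta_i=0\ \text{ if }\eta\in P_j^-,\qquad\text{and}\qquad \theta_i=N\ \text{ if }\eta\in P_{j+1}^+ .
\end{equation}
Since the half-trees are nested, $(\theta_1,\dots,\theta_m)$ always has the form $(N,\dots,N,*,0,\dots,0)$. Also $\Phi(0,\eta)=0$ and $\Phi(L,\eta)=m(N-2)$.

A move changes each $\theta_i$ by at most $1$. So it can change $\langle\theta_i\rangle$ only if $\theta_i\notin\{0,N\}$ both before and after the move. Thus it changes at most one term of $\Phi$, and it increases $\Phi$ by at most $\frac12$ unless it drives $\eta$. Since $L\le m(N-2)+\sigma$, part (i) follows.

If a move changes the $k$-th term, then both values of $\Phi$ lie in $[(k-1)(N-2),k(N-2)]$. Under the hypotheses of (ii), part (i) therefore forces $k=i$. So $\theta_i$ increases by $1$, and Theorem~\ref{Thm:twist}(ii) identifies the multiplier.
\end{proof}

\begin{lemma}\label{Lem:middle}
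There is a time $t^*$ with $0\le t^*-p(N-2)\le\sigma$ and $\ell_{T_{t^*}}(\gamma)=O(1)$.
\end{lemma}

\begin{proof}
Let $j=2p+1$, so that $\gamma^R$ is the $j$-th power of $\gamma$ in \eqref{Eq:w}. Let $\zeta$ be the end of $C_{j-1}$ that lies in $P_{j-1}^-$. As a point of $\partial \FF_n$ it does not depend on the tree. Fix $\eta\in U$, and let $\rho(t)$ be the twisting in $T_t$ from $\zeta$ to $\eta$ about $w_j\gamma w_j^{-1}$.

By Lemma~\ref{Lem:chain}, we have $\rho=0$ if $\eta\in P_{j-1}^-$, and $\rho\ge R-4D-6>R-c$ if $\eta\in P_{j+1}^+$. In particular $\rho(0)=0$ and $\rho(L)>R-c$. Whenever $1\le\rho(t)\le R-c$, the end $\eta$ lies in $P_{j-1}^+\cap P_{j+1}^-$. Then $\Phi(t,\eta)=p(N-2)$ by \eqref{Eq:before-after}, and so $0\le t-p(N-2)\le\sigma$.

By Theorem~\ref{Thm:twist}(ii), $\rho$ changes in steps of at most $\frac12$. It therefore takes each of the values $1,2,\dots,R-c$, and first reaches them in this order. Two consecutive ones among these first times differ by at most $\sigma/(R-c-1)=O(1)$. Now apply Theorem~\ref{Thm:twist}(iii).
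\end{proof}

\subsection{Phases}
Put $t_i=i(N-2)$ for $0\le i<m$ and $t_m=L$, and write $T^i=T_{t_i}$. The moves from $T^{i-1}$ to $T^i$ form \emph{phase $i$}. The next proposition contains all that we need to know about the path. Ends are always assumed not to be fixed by the element about which twisting is measured.

\begin{proposition}\label{Prop:phases}
For $\alpha\in\{\alpha_1^{\pm1},\dots,\alpha_m^{\pm1}\}$ and $\eta\in\partial\FF_n$, let
\[
\Delta_i(\alpha,\eta)=\tw_\alpha^{T^i}(\xi,\eta)-\tw_\alpha^{T^{i-1}}(\xi,\eta).
\]
\begin{enumerate}[(i)]
\item $\Delta_i(e_i,\eta)\ge-O(m^2)$, and $\Delta_i(\alpha,\eta)=O(m^2)$ if $\alpha\ne e_i^{\pm1}$.
\item For every $i$ there is $\eta\in\partial G$ with $\Delta_i(e_i,\eta)\ge2m^5$.
\item There are $g,h\in F$ such that $\tw_\alpha^{T^p}(\xi,\eta)=\tw_\alpha^{T(g,h)}(\xi,\eta)+O(m^2)$ for all such $\alpha$ and all $\eta\in\partial G$. Also $T^0|G=T^m|G=T(1,1)$.
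\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta_0\in U$. Call a move of phase $i$ \emph{regular} if it drives $\eta_0$ and satisfies \eqref{Eq:range}. By Lemma~\ref{Lem:progress}, at most $4\sigma$ moves of the phase are not regular. So the regular moves form at most $4\sigma+1$ blocks of consecutive moves. Their multipliers are conjugate to $e_i^{\pm1}$. A basis contains at most one such element, so the multiplier is constant on each block.

(i) The moves that are not regular contribute $O(m^2)$. If $\alpha\ne e_i^{\pm1}$, each block contributes at most $1$ in absolute value, by Theorem~\ref{Thm:twist}(ii). A regular move increases $\tw_{e_i}(\xi,q_i^{-1}\eta_0)$ by $1$. By Theorem~\ref{Thm:twist}(i), it therefore changes $\tw_{e_i}(\xi,\eta)$ by $0$ or $1$ for every end $\eta$.

(ii) Some block has at least $(N-2-4\sigma)/(4\sigma+1)$ moves, which is of order $m^6$. The trees of this block have a common collapse $\overline T$. The direction of a move is one of the $2n-2$ orbits of oriented edges of $\overline T$, and this orbit determines the sides of the move at $\tilde e_i$. So we can find $3m^5$ regular moves with the same two sides. Let $S$ be the side that does not contain $q_i\xi$. Each of these moves increases $\tw_{\tilde e_i}(q_i\xi,\cdot)$ by $1$ on $S$ and preserves it elsewhere.

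Let $\eta\in U$. Since $3m^5>2\sigma$, one of these moves drives $\eta$, and Lemma~\ref{Lem:progress}(ii) gives $\eta\in S$. Thus $U\subset S$. By Lemma~\ref{Lem:forced}, $S$ contains an end $\eta'\in\partial G$. The other regular moves contribute non-negatively, so
\[
\Delta_i(e_i,q_i^{-1}\eta')\ge3m^5-4\sigma\ge2m^5 .
\]

(iii) Apply Lemma~\ref{Lem:short} to the tree $T_{t^*}$ of Lemma~\ref{Lem:middle}, which is within $\sigma$ moves of $T^p$. The last statement is immediate from the bases defining $T_0$ and $T_L$.
\end{proof}

\subsection{Reading the two stacks}

\begin{proof}[Proof of Theorem~\ref{Intro:length}(ii)]
Take $g,h$ from Proposition~\ref{Prop:phases}. We turn them into strings $\bg,\bh$ and show that this pair covers $u$. The same argument, applied to the trees $T^m,T^{m-1},\dots,T^p$ in place of $T^0,T^1,\dots,T^p$, shows that it covers $v$. Indeed, reversing time and replacing $e_i$ by $e_i^{-1}$ preserves the statements of the proposition.

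\smallskip
\noindent\emph{The strings.} For each conjugate $\Lambda$ in $F$ of some $\alpha_k$, fix an expression $\Lambda=f\alpha_kf^{-1}$, call $k$ the \emph{letter} of $\Lambda$, and put
\[
x^i_\Lambda(\eta)=\tw_\Lambda^{T^i}(f\xi,\eta)=\tw_{\alpha_k}^{T^i}(\xi,f^{-1}\eta).
\]
A different choice of $f$ only adds a constant. Let $x_\Lambda$ be the function defined in the same way on the points and ends of the tree $Y$.

Call $\Lambda$ \emph{long for $g$} if $x_\Lambda(g)-x_\Lambda(1)\ge m^5$. Its axis in $Y$ then shares at least $m^5-1$ edges with the segment $[1,g]$. Distinct conjugates do not commute, so by (T2) their axes share $O(m)$ edges. Hence there are finitely many long conjugates, and they are linearly ordered along $[1,g]$. If $\Lambda$ precedes $\Lambda'$, then the projection of $1$ to the axis of $\Lambda'$ lies in the projection of the axis of $\Lambda$. Similarly, the projection of $g$ to the axis of $\Lambda$ lies in that of the axis of $\Lambda'$. By (T2),
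\begin{equation}\label{Eq:order}
x_{\Lambda'}(\Lambda^{\pm\infty})=x_{\Lambda'}(1)+O(m)
\qquad\text{and}\qquad
x_{\Lambda}\big((\Lambda')^{\pm\infty}\big)=x_\Lambda(g)+O(m).
\end{equation}
List the letters of the long conjugates in order, and shorten each maximal repetition of a letter to a single copy. This is the string $\bg$. Define $\bh$ from $h$ in the same way.

\smallskip
\noindent\emph{The motion of the ends.} Let $Z^\pm$ be the set of ends of $G$ whose reduced word begins with $z^{\pm1}$. Every end of $G$ lies in $\partial F$, $FZ^+$ or $FZ^-$. The tree $T(g,h)$ contains $Y$, and in it $Z^+$ and $Z^-$ project to $Y$ at $g$ and $h$. By Proposition~\ref{Prop:phases}(iii),
\begin{equation}\label{Eq:Z}
x_\Lambda^0(\eta)=x_\Lambda(1)\quad\text{and}\quad x_\Lambda^p(\eta)=x_\Lambda(g)+O(m^2)\qquad\text{for }\eta\in Z^+,
\end{equation}
and similarly for $Z^-$ and $h$. By Proposition~\ref{Prop:phases}(i), for every end $\eta$,
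\begin{equation}\label{Eq:monotone}
x_\Lambda^{j}(\eta)\ge x_\Lambda^{i}(\eta)-O(m^3)\qquad\text{for }0\le i\le j\le p .
\end{equation}
For $\zeta\in\partial F$ we have $x^0_\Lambda(\zeta)=x_\Lambda(\zeta)$ and $x^p_\Lambda(\zeta)=x_\Lambda(\zeta)+O(m^2)$. Together with \eqref{Eq:monotone}, this gives
\begin{equation}\label{Eq:still}
x_\Lambda^i(\zeta)=x_\Lambda(\zeta)+O(m^3)\qquad\text{for }\zeta\in\partial F\text{ and }0\le i\le p .
\end{equation}

\smallskip
\noindent\emph{Each end of $Z^+$ gives occurrences of $\bg$.} Fix $\eta\in Z^+$. Call $i\le p$ a \emph{passage} for $\Lambda$ if $x_\Lambda^i(\eta)-x_\Lambda^{i-1}(\eta)\ge m^4$. By Proposition~\ref{Prop:phases}(i), $u_i$ is then the letter of $\Lambda$. Since $p\le m-1$, it follows from \eqref{Eq:Z} that every long conjugate has a passage.

Suppose $\Lambda$ precedes $\Lambda'$, and let $i$ and $i'$ be passages for them. We claim that $i\le i'$. Otherwise \eqref{Eq:Z} and \eqref{Eq:monotone} give
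\[
x^{i'}_{\Lambda'}(\eta)\ge x_{\Lambda'}(1)+m^4-O(m^3)
\qquad\text{and}\qquad
x^{i'}_{\Lambda}(\eta)\le x_\Lambda(g)-m^4+O(m^3).
\]
Compare these bounds with \eqref{Eq:order} and \eqref{Eq:still}. They say that, in the tree $T^{i'}$, the projection of $\eta$ to each of the two axes lies outside the projection of the other axis. This contradicts (T3).

Thus any choice of passages is a non-decreasing, letter-preserving map from the long conjugates to the positions of $u$. If we keep one conjugate from each maximal repetition of a letter, the map becomes strictly increasing, and its image is an occurrence of $\bg$. So $\bg$ occurs in $u$, and every passage for a long conjugate lies in an occurrence of $\bg$. The same holds for $Z^-$ and $\bh$.

\smallskip
\noindent\emph{Every position is covered.} Let $i\le p$, and consider the end given by Proposition~\ref{Prop:phases}(ii). By \eqref{Eq:still} it is not in $\partial F$. So it has the form $f^{-1}\eta$ with $f\in F$ and, say, $\eta\in Z^+$. For $\Lambda=fe_if^{-1}$ we get $x^i_\Lambda(\eta)-x_\Lambda^{i-1}(\eta)\ge2m^5$. By \eqref{Eq:Z} and \eqref{Eq:monotone}, $\Lambda$ is long for $g$. Since $i$ is a passage for it, $i$ lies in an occurrence of $\bg$.
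\end{proof}

\section{Shuffles and satisfiability}

It remains to prove Theorem~\ref{Intro:strings} and to deduce Theorem~\ref{Intro:main}. We first pass from two strings to a sequence of strings $W_1,\dots,W_k$, which we call \emph{rows}. A \emph{solution} is a sequence of strings $M_0,\dots,M_k$, called \emph{messages}, such that $M_0$ and $M_k$ are empty and each $W_j$ is a shuffle of $M_{j-1},M_j$. In a \emph{weak solution} we only require that $M_{j-1},M_j$ cover $W_j$.

\begin{lemma}\label{Lem:rows}
From a sequence of rows one can construct in polynomial time strings $u,v$ with the following properties. If there is a solution, then $u$ and $v$ are shuffles of the same pair. If some pair covers both $u$ and $v$, then there is a weak solution.
\end{lemma}

\begin{proof}
Take new letters $\#_0,\dots,\#_k$, called markers. Put $V_0=\#_0$, $V_{k+1}=\#_k$ and $V_j=\#_j\,\#_{j-1}\,W_j$ for $1\le j\le k$. Let
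\[
u=V_0V_2V_4\cdots\qquad\text{and}\qquad v=V_1V_3V_5\cdots .
\]
Given a solution, both are shuffles of
\begin{equation}\label{Eq:gh}
\bg=\#_0M_0\,\#_2M_2\cdots\qquad\text{and}\qquad \bh=\#_1M_1\,\#_3M_3\cdots .
\end{equation}

Conversely, suppose $\bg,\bh$ cover both strings. Each marker appears once in $u$ and once in $v$, and it must appear in $\bg$ or $\bh$. The markers $\#_{j-1}$ and $\#_j$ come in opposite orders in $u$ and $v$, so neither $\bg$ nor $\bh$ contains both. After exchanging the two if necessary, $\bg$ contains exactly the even markers and $\bh$ exactly the odd ones. Since $u$ begins with $\#_0$ and $v$ with $\#_1$, they have the form \eqref{Eq:gh} for some strings $M_j$ without markers.

Regard $W_0$ and $W_{k+1}$ as empty. In any occurrence of $\bg$ or $\bh$, the markers confine $M_j$ to $W_j$ in one of the strings $u,v$, and to $W_{j+1}$ in the other. Hence the $M_j$ form a weak solution.
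\end{proof}

\begin{proof}[Proof of Theorem~\ref{Intro:strings}]
By Theorem~\ref{Thm:planar}, we may start from a planar monotone formula. A variable that does not appear with both signs can be removed together with its clauses, so we assume that there are no such variables. (If nothing remains, take $u=v$.) By doubling legs, we arrange that each clause has exactly three. On either side of the horizontal line, the legs of a variable are consecutive and the legs of two clauses do not interleave. So the clauses on that side can be removed one by one, each having three consecutive legs when it is removed.

By Lemma~\ref{Lem:rows}, it is enough to construct rows that have a solution if the formula is satisfiable, and no weak solution if it is not.

\smallskip
\noindent\emph{The rows.} Each row is a concatenation of \emph{cells} on disjoint sets of letters. A cell may send \emph{wires} to the next row, a wire being an ordered pair of its letters. The middle row has one cell
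\[
s\,r\,s'\,s
\]
for each variable. It sends the wire $(s,s')$ forward and the wire $(s,r)$ backward. We describe the rows after the middle one, which represent the positive clauses. The rows before it are built from the negative clauses by the same rules, working backward. Wires keep their left-to-right order. In the following operations, primed letters and $x$ are new.
\begin{itemize}
\item \emph{Copy.} The wire $(r,s)$ is received by a cell $s\,r\,s'\,s$, which sends on $(s,s')$.
\item \emph{Fork.} Copy a wire, and append a letter $x$ to the copying cell. If this cell sends $(r,s)$, the next row receives it in a cell $s\,r\,s'\,x\,s\,x'\,x$, which sends on $(s,s')$ and $(x,x')$.
\item \emph{Clause.} Copy three consecutive wires, and denote the resulting wires by $(1,2)$, $(3,4)$, $(5,6)$. The next three rows contain, respectively, the cells
\[
2\,1\,3\,2\,4\,3\,5\,4\,6\,5,\qquad 2\,3\,2\,4\,5\,4,\qquad 2\,4 .
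\]
No wire is sent on.
\end{itemize}
We perform one operation at a time, copying all other wires in every row. First we fork the wire of each variable until it has one wire for each of its positive legs. Then we apply the clause operation to the positive clauses in the order found above, after which no wires remain. The total length of the rows is polynomial in the size of the formula.

Given messages, call a wire $(r,s)$ \emph{hot} if $rs$ occurs in the message between the row that sends it and the row that receives it. Otherwise call it \emph{cold}. A hot wire will represent a false literal.

\smallskip
\noindent\emph{A satisfying assignment gives a solution.} We build each message by concatenating contributions of cells. A wire $(r,s)$ contributes $rs$ if it is to be hot and $sr$ if it is to be cold.

The cell $srs's$ is a shuffle of $rs$ and $ss'$, and also of $sr$ and $s's$. So a copy can pass on either state. For the same reason, at a variable we can make either one of its two wires hot and the other cold. We make the forward wire hot exactly when the variable is false. The cell $srs'xsx'x$ is a shuffle of $rsx$ and $ss'xx'$, and also of $srx$ and $s'sx'x$. So a fork can pass either state to both of its outputs.

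Each clause now receives at least one cold wire. We find the incoming string in the cell $(2132)(43)(5465)$ as follows.
\begin{itemize}
\item If the second wire is cold, take $12$ or $21$ from the first group, then $43$, and then $56$ or $65$ from the last group.
\item If the second wire is hot and the first is cold, take $2134$ from positions $1,2,3,5$, and then $56$ or $65$ from the last group.
\item If only the third wire is cold, take $123465$ from positions $2,4,6,8,9,10$.
\end{itemize}
In every case what is left is $23$ or $32$, followed by $45$ or $54$. The cell $232454$ is a shuffle of this string and $24$, and the last cell absorbs $24$. This gives a solution.

\smallskip
\noindent\emph{A weak solution gives a satisfying assignment.} Recall that a message occurs in both adjacent rows. Consider the cell $srs's$ of a variable. The letter $s'$ is absent from the row before it, so the forward message contains $s'$. Likewise, the backward message contains $r$. The first $s$ of the cell lies in an occurrence of one of these two messages, and the corresponding wire is then hot. Declare the variable false if its forward wire is hot, and true otherwise. In the second case its backward wire is hot.

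Next, suppose a hot wire $(r,s)$ is received by a cell $srs's$ or $srs'xsx'x$. The letter $r$ appears once in this row and $s$ appears once in the previous row. So the incoming message contains each exactly once, with $r$ first. Therefore every occurrence of this message uses the second $s$ of the cell, and the first $s$ lies in an occurrence of the outgoing message. That message contains the new letter $s'$, so $(s,s')$ is hot.

In a fork, $x$ is new in the previous row, where it appears once and after $s$. Hence the incoming message contains exactly one $x$, after its $s$, and every occurrence of it uses the second $x$ of the cell. As before, it follows that $(x,x')$ is hot.

So a clause whose literals are all false would receive three hot wires. They are sent by three consecutive cells, so the incoming message would contain $123456$. This string does not occur in $2132435465$. Hence every clause is satisfied.
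\end{proof}

\begin{proof}[Proof of Theorem~\ref{Intro:main}]
The word problems of $\Aut(\FF_n)$ and $\Out(\FF_n)$ can be solved in polynomial time \cite{Sch}. A shortest word for $\phi$ is no longer than the input word, so it serves as a certificate, and the problem is in NP.

Given a formula, take $u$ and $v$ from Theorem~\ref{Intro:strings}. Take $\kappa$ from Theorem~\ref{Intro:length}, which we may assume to be an integer, and let $m_0$ correspond to $K=\kappa+1$. Append the same string of $m_0$ new letters to both $u$ and $v$. This preserves the conclusions of Theorem~\ref{Intro:strings}: the new string can be appended to $\bg$ in a shuffle, and its letters can be deleted from a cover. Let $w=w(u,v)$. By Theorem~\ref{Intro:length},
\[
\|\phi_w\|\le m^9+\kappa m^2\quad\text{if the formula is satisfiable,}
\]
and
\[
\|\phi_w\|>m^9+(\kappa+1)m^2\quad\text{if it is not.}
\]
The word $w$, the images $\phi_w(s_i)$, and a word in the generators representing $\phi_w$ can all be written down in polynomial time. For $n=3$ the automorphism $\phi_w$ is inner. This proves NP-hardness. Finally, the fifth roots of the two thresholds are $O(m^{9/5})$, which is small compared with the gap $m^2$. After increasing $m_0$, an approximation of $\|\phi_w\|$ to within $\|\phi_w\|^{1/5}$ therefore still distinguishes the two cases.
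\end{proof}

\end{document}
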